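\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\scc}{\operatorname{scc}}

\title{A short proof of a circuit cover bound\\ for cubic signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The circuits of a signed graph $(G,\sigma)$ are its positive cycles and its
barbells, and $\scc(G,\sigma)$ is the least total length of a family of
circuits covering every edge. Wu and Ye proved that
$\scc(G,\sigma)<26|E(G)|/9$ whenever $(G,\sigma)$ is 2-edge-connected, cubic
and flow-admissible, and that $\scc(G,\sigma)<23|E(G)|/9$ if in addition its
negativeness is even. In this paper, we derive both results from one
elementary lemma on $T$-joins and the classical $5/3$ bound for unsigned
graphs. The proof also lowers the two constants to $17/6$ and $22/9$.
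\end{abstract}

\section{Introduction}

Graphs are finite and may have parallel edges. A \emph{signed graph}
$(G,\sigma)$ is a graph $G$ whose edges are declared \emph{positive} or
\emph{negative} by a \emph{signature} $\sigma:E(G)\to\{+1,-1\}$. By a
\emph{cycle} we mean a connected 2-regular subgraph, and its sign is the
product of the signs of its edges. A \emph{barbell} consists of two negative
cycles with exactly one common vertex, or of two vertex-disjoint negative
cycles and a path between them that meets them only in its ends. Positive
cycles and barbells are the \emph{circuits} of $(G,\sigma)$. A family
$\mathcal F$ of circuits has \emph{length}
$\ell(\mathcal F)=\sum_{C\in\mathcal F}|E(C)|$, and it is a \emph{circuit
cover} if each edge lies in one of its members. We write $\scc(G,\sigma)$ for
the least length of a circuit cover. By a theorem of Bouchet~\cite{Bo}, a
circuit cover exists precisely when $(G,\sigma)$ is \emph{flow-admissible},
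that is, when it has a nowhere-zero integer flow.

For unsigned graphs there is the following classical bound. It is the only
estimate on covers that we take from the literature.

\begin{theorem}[Bermond, Jackson and Jaeger \cite{BJJ}, Alon and Tarsi \cite{AT}]
\label{thm:5/3}
The edges of a graph $G$ without cutedges can be covered by cycles of total
length at most $5|E(G)|/3$.
\end{theorem}

M\'a\v{c}ajov\'a, Raspaud, Rollov\'a and \v{S}koviera~\cite{MRRS} proved that
$\scc(G,\sigma)\le 11|E(G)|$ for all flow-admissible signed graphs. The
constant was lowered to $14/3$ by Cheng, Lu, Luo and Zhang~\cite{CLLZ}, to
$25/6$ by Chen and Fan~\cite{CF}, to $11/3$ by Kaiser, Lukot'ka,
M\'a\v{c}ajov\'a and Rollov\'a~\cite{KLMR}, and to $19/6$ by Wu and
Ye~\cite{WY2}. More is known for cubic graphs. (Negativeness is defined in
Section~2.)

\begin{theorem}[Wu and Ye \cite{WY1}]\label{thm:WY}
Every flow-admissible 2-edge-connected cubic signed graph satisfies
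$\scc(G,\sigma)<26|E(G)|/9$. If its negativeness is even, then
$\scc(G,\sigma)<23|E(G)|/9$.
\end{theorem}

Xu, Li and Hou~\cite{XLH} obtained the constant $20/9$ under the further
assumption that $G$ is 3-edge-colorable.

The proof of Theorem~\ref{thm:WY} in \cite{WY1} has two substantial parts
besides Theorem~\ref{thm:5/3}. The first is a covering theorem for signed
cycle-trees, for which a shorter argument is given in~\cite{KLMR}. The second,
needed for odd negativeness, is a structural analysis of the graphs in which
all circuits through negative edges are long. Our aim is a proof that needs
neither part. It gives a slightly stronger result.

\begin{theorem}\label{thm:main}
Every flow-admissible 2-edge-connected cubic signed graph satisfies
$\scc(G,\sigma)<17|E(G)|/6$.
\end{theorem}

For even negativeness, Theorem~\ref{thm:even} gives the constant $22/9$. As
$17/6<26/9$, both statements of Theorem~\ref{thm:WY} follow.

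The outline of the proof comes from earlier work. As in \cite{CLLZ,KLMR,WY1},
we apply Theorem~\ref{thm:5/3} to the positive edges and cover the remaining
edges separately. As in \cite{WY1}, an odd negative edge is covered by one
additional short circuit. The closest argument is that of Wu and
Ye~\cite{WY2}. They use one $T$-join to put the negative edges on cycles and a
second to pair the negative cycles into barbells, and they bound a single
barbell by comparing two paths between its cycles. We do the same. They bound
$T$-joins by counting edges, which leads to the constants $19/6$ and $8/3$ and
so does not give Theorem~\ref{thm:WY}. We add two things: a bound on $T$-joins
in terms of the number of vertices and $|T|$ (Lemma~\ref{lem:join}), and an
averaging argument that settles the odd case in a few lines.

\section{Preliminaries}

For $U\subseteq V(G)$, the \emph{cut} $\delta(U)$ is the set of edges with
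exactly one end in $U$. \emph{Switching} on a cut reverses the signs of its
edges. A cycle meets a cut in an even number of edges, so switching does not
change the set of circuits. The \emph{negativeness} of $(G,\sigma)$ is the
least number of negative edges obtainable by switching, and $\sigma$ is
\emph{minimum} if it attains this number. The following facts are standard
(cf.~\cite{KLMR,WY1}).

\begin{observation}\label{ob:min}
Let $(G,\sigma)$ be 2-edge-connected with $\sigma$ minimum, and let $G^+$ be
obtained from $G$ by deleting the negative edges. Then:

(1) at most half of the edges of any cut are negative, and $G^+$ is connected;

(2) for each cutedge $e$ of $G^+$ there is a negative edge $e'$ such that
every cycle through $e'$ contains $e$.
\end{observation}

\begin{proof}
Switching on a cut with a majority of negative edges would contradict the
minimality of $\sigma$. In particular every nonempty cut has a positive edge,
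and (1) follows. A cutedge $e$ of $G^+$ is the only positive edge of some cut
of $G$. By (1) and 2-edge-connectivity, this cut has exactly one other edge
$e'$. A cycle contains both or neither of $e$ and $e'$, which proves~(2).
\end{proof}

For $T\subseteq V(G)$, a \emph{$T$-join} is a set $J$ of edges such that $T$
is the set of vertices of odd degree in $(V(G),J)$. A $T$-join contains
$|T|/2$ edge-disjoint paths whose ends partition $T$ into pairs. Indeed, a
component of $(V(G),J)$ that meets $T$ contains two vertices of $T$; remove a
path between them and repeat.

The next lemma is our main tool. The device of taking at most half of each ear
is Frank's~\cite{Fr} (see also \cite{SV}), and the bound $|E(K)|/2$ appears
in~\cite{WY2}. The point here is that fewer than $|T|$ ears suffice.

\begin{lemma}\label{lem:join}
Let $K$ be a graph with no cutedges and maximum degree at most three. Let
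$T\subseteq V(K)$ be nonempty, with an even number of vertices in each
component. Then $K$ has a $T$-join $J$ such that
\[2|J|\le |E(K)|\qquad\text{and}\qquad 2|J|\le |V(K)|+|T|-2.\]
\end{lemma}

\begin{proof}
By summing over the components that meet $T$, we may assume that $K$ is
connected. Let $H_0$ consist of one vertex $t_0\in T$. If $H_{i-1}$ misses a
vertex $t\in T$, then Menger's theorem gives two edge-disjoint paths from $t$
to $H_{i-1}$, each meeting $H_{i-1}$ only in its last vertex. They share no
inner vertex, since such a vertex would have degree at least four. So their
union $P_i$ is an \emph{ear}: a trail whose ends (possibly equal) lie in
$H_{i-1}$ and whose inner vertices are distinct and lie outside $H_{i-1}$. Put
$H_i=H_{i-1}\cup P_i$. After $s\le |T|-1$ steps we reach a subgraph $H=H_s$
containing $T$. Each ear has one more edge than it has inner vertices, so
\[|E(H)|=|V(H)|-1+s\le |V(K)|+|T|-2.\]
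It therefore suffices to find a $T$-join $J$ with $2|J|\le |E(H)|$.

Choose the edges of $J$ on $P_s,P_{s-1},\dots,P_1$, in this order. When we
come to $P_i$, the only undecided edges of $H$ at an inner vertex of $P_i$ are
its two edges in $P_i$. Thus, once we decide whether the first edge of $P_i$
is in $J$, the parities required at the inner vertices determine the rest. The
two resulting subsets of $E(P_i)$ are complementary, and we take one with at
most $|E(P_i)|/2$ edges. At the end, every vertex other than $t_0$ has the
required parity. So does $t_0$, because $|T|$ is even.
\end{proof}

\section{Shortest circuit covers}

Throughout this section, $(G,\sigma)$ is a 2-edge-connected cubic signed graph
with $n$ vertices. It has $3n/2$ edges and no loops. After switching, we may
assume that $\sigma$ is minimum. Let $N$ be the set of negative edges and $B$
the set of cutedges of $G^+$, and put
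\[R=N\cup B,\qquad r=|R|,\qquad K=G\setminus R.\]
The spanning subgraph $K$ has $3n/2-r$ edges, all positive, and no cutedges.

Say that a family of circuits \emph{captures} a set of edges if each of these
edges lies on a cycle contained in some member. If $\mathcal F$ captures $N$,
then it covers $R$ by Observation~\ref{ob:min}(2). Covering $K$ by
Theorem~\ref{thm:5/3}, we obtain
\begin{equation}\label{eq:reduce}
\scc(G,\sigma)\le \frac52 n-\frac53 r+\ell(\mathcal F)
\qquad\text{whenever $\mathcal F$ captures $N$.}
\end{equation}

\begin{lemma}\label{lem:capture}
Let $A\subseteq N$ be nonempty and of even size. Then $A$ is captured by a
family $\mathcal F$ of $k\le |A|/2$ circuits, each containing a negative edge,
such that:

(1) $\ell(\mathcal F)\le \frac76 n+|A|+|B|+k-1$;

(2) if $k=1$, then $2\ell(\mathcal F)\le \frac53 n+|A|+|B|+2$.
\end{lemma}

\begin{proof}
As $G^+$ is connected, each edge of $A$ is the only negative edge of some
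cycle. The symmetric difference of these $|A|$ cycles is an edge set in which
all degrees are even and whose set of negative edges is exactly $A$. Let $Z$
be a smallest edge set with these two properties.

Let $T$ be the set of vertices of odd degree in $Z\setminus R$. Each of them
is an end of an edge of $R$, so $|T|\le 2r$. Any $T$-join of $K$ can replace
$Z\setminus R$ in $Z$, so $Z\setminus R$ is a smallest $T$-join of $K$. By
Lemma~\ref{lem:join} (or trivially, if $T=\emptyset$),
\[2|Z\setminus R|\le \frac32 n-r\qquad\text{and}\qquad
  2|Z\setminus R|\le n+2r.\]
Twice the first inequality plus the second gives $6|Z\setminus R|\le 4n$.
Hence
\begin{equation}\label{eq:Z}
|Z|\le \frac23 n+|A|+|B|.
\end{equation}

Since $G$ is cubic, $Z$ is a union of vertex-disjoint cycles. By minimality,
each of them contains an edge of $A$. The number of negative cycles among them
is even, say $2q$, because $|A|$ is even. If $q>0$, let $T'$ consist of one
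vertex from each of these negative cycles. Lemma~\ref{lem:join} gives a
$T'$-join of $G$ with at most $n/2+q-1$ edges, and it contains $q$
edge-disjoint paths that pair up the negative cycles. Join the two cycles of
each pair by a shortest path between them in $G$. This produces $q$ barbells
whose paths have total length at most $n/2+q-1$.

Let $\mathcal F$ consist of these barbells and the positive cycles of $Z$, and
let $k=|\mathcal F|$. Then $\mathcal F$ captures $A$. Each member has at least
two edges of $A$ on its cycles, and all these cycles are disjoint, so
$k\le |A|/2$. Also $\ell(\mathcal F)\le |Z|+n/2+k-1$, so (1) follows from
the bound~(\ref{eq:Z}).

Now let $k=1$. By (\ref{eq:Z}), it is enough to show that
$2\ell(\mathcal F)\le n+|Z|+2$. This is clear if $Z$ is a single cycle.
Otherwise $Z$ consists of two negative cycles, and $G$ has two edge-disjoint
paths between them with no inner vertex on either cycle. As $G$ is cubic, the
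paths share no inner vertex, so together they have at most $n-|Z|+2$ edges.
The path of our barbell is no longer than either of them. Thus
$2\ell(\mathcal F)\le 2|Z|+(n-|Z|+2)$, as required.
\end{proof}

The case of even negativeness follows at once.

\begin{theorem}\label{thm:even}
Every 2-edge-connected cubic signed graph with even negativeness satisfies
\[\scc(G,\sigma)<\frac{22}{9}|E(G)|.\]
\end{theorem}

\begin{proof}
If $N=\emptyset$, use Theorem~\ref{thm:5/3}. Otherwise apply
Lemma~\ref{lem:capture} with $A=N$. Since $k\le r/2$, we have
$\ell(\mathcal F)<\frac76 n+\frac32 r$. By (\ref{eq:reduce}),
\[\scc(G,\sigma)<\frac52 n+\frac76 n=\frac{11}{3}n=\frac{22}{9}|E(G)|.
\qedhere\]
\end{proof}

For odd negativeness we need one more circuit. We choose it first and as short
as possible, so that its length is at most the average length of the others.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.}
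\textit{Every flow-admissible 2-edge-connected cubic signed graph satisfies}
\[\scc(G,\sigma)<\frac{17}{6}|E(G)|.\]

\begin{proof}
By Theorem~\ref{thm:even}, we may assume that $|N|$ is odd. Since a circuit
cover exists, some circuit contains a negative edge. Let $C$ be a shortest
such circuit, and let $g=|E(C)|$. Whether it is a positive cycle or a barbell,
$C$ has at least two negative edges on its cycles. Hence $r\ge |N|\ge 3$. No
two negative edges share an end, by Observation~\ref{ob:min}(1), so also
$g\ge 3$.

Let $e$ be a negative edge on a cycle of $C$. Apply Lemma~\ref{lem:capture} to
$A=N\setminus\{e\}$, for which $|A|+|B|=r-1$, and write
$\ell=\ell(\mathcal F)$. The family $\mathcal F\cup\{C\}$ captures $N$, and
$\ell\ge kg$ by the choice of $C$.

If $k=1$, then Lemma~\ref{lem:capture}(2) gives
\[\ell+g\le 2\ell\le \frac53 n+r+1\le \frac74 n+\frac32 r.\]
If $k\ge 2$, then $\ell\ge kg\ge 2g+3(k-2)$, and Lemma~\ref{lem:capture}(1)
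gives
\[\ell+g\le \frac32(\ell-k+2)\le \frac32\Big(\frac76 n+r\Big)
  =\frac74 n+\frac32 r.\]
In both cases, (\ref{eq:reduce}) yields
\[\scc(G,\sigma)\le \frac52 n-\frac53 r+\frac74 n+\frac32 r
  =\frac{17}{4}n-\frac16 r<\frac{17}{6}|E(G)|.\qedhere\]
\end{proof}

\section{Concluding remarks}

The second bound of Lemma~\ref{lem:join} is where the proof gains most from
the restriction to cubic graphs, and it fails once vertices of degree four are
allowed. Take a chain of $t\ge2$ four-cycles, glued in a row at opposite
vertices, and let $T$ consist of its two extreme vertices. The chain has
$3t+1$ vertices, while every $T$-join has at least $2t$ edges. So the argument
does not extend as it stands to all 2-edge-connected signed graphs.

We have chosen the estimates for simplicity, and we do not expect the
constants $17/6$ and $22/9$ to be optimal. The constant in
Theorem~\ref{thm:main} cannot be smaller than $5/3$, the ratio attained by the
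Petersen graph whose negative edges form a 5-cycle~\cite{MRRS}. Wu and
Ye~\cite{WY1,WY2} ask whether it can be lowered to $2$.

\end{document}
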